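\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\DD}{\mathbf D}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\Ga}{\mathbf G_{\rm a}}
\newcommand{\an}{{\rm an}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\title{A linearity criterion for affinoid groups}
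\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine algebraic group over a field is linear. We show that an affinoid group over a complete non-Archimedean field need not be, and we determine the linear ones in characteristic zero. A connected affinoid group has a faithful finite-dimensional representation if and only if the closure of its commutator subgroup is, geometrically, an open subgroup of a linear algebraic group whose radical is unipotent. These are also exactly the connected affinoid groups for which the Peter--Weyl theorem holds.

\smallskip
\noindent{\bf AMS classification (2020):} 14G22, 14L15, 20G05, 22E20.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An affine algebraic group over a field embeds into some $\GL_n$, because every regular function on it is a matrix coefficient. The same holds for flat affine group schemes of finite type over a Dedekind ring \cite[1.4.5]{BT}. For the linearity question over other base rings, see \cite{Conrad} and \cite{Gille}. Lie groups behave differently. The compact ones are linear by the Peter--Weyl theorem, but the nontrivial connected coverings of $\SL_2(\mathbf R)$ are not, and neither is Birkhoff's quotient of the Heisenberg group \cite{Birkhoff}. The connected linear Lie groups were determined by Malcev and Goto (see \cite{Goto} and \cite[Chapter XVIII]{Hochschild}).

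\smallskip

In non-Archimedean analytic geometry, the \emph{affinoid groups} play the role both of affine groups and of compact groups. The familiar ones are linear. The stabilizers of points of Bruhat--Tits buildings are linear by construction (\cite[Chapter 5]{Ber}, \cite{RTW1}, \cite{RTW2}). In characteristic zero, so are the sufficiently small subgroups of any analytic group, by Ado's theorem. Affinoid subgroups of $p$-divisible groups have many characters, by Tate's duality theory and its extensions (\cite{Tate}, \cite{ST}, \cite{Fargues}). However, neither of the classical proofs of linearity applies to a general affinoid group: comultiplication takes values in a \emph{completed} tensor product, and Haar measure is not available.

\smallskip

This leaves the following problem: \emph{decide which affinoid groups are linear, and which ones satisfy the Peter--Weyl theorem.} We know of no earlier answer, and we solve the problem over every complete non-Archimedean field of characteristic zero.

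An analytic group $G$ is called \emph{linear} if there is a homomorphism $G\to\GL_n^\an$ with trivial kernel. We say that $G$ is \emph{open in} an algebraic group $H$ if there is a homomorphism $G\to H^\an$ with trivial kernel which induces an isomorphism of Lie algebras.

\begin{MainThm}
Let $k$ be a field of characteristic zero, complete for a nontrivial non-Archimedean absolute value, and let $C$ be its completed algebraic closure. Let $G$ be a $k$-affinoid group. Let $D$ be the smallest closed analytic subgroup of $G_C$ containing the commutators of the identity component $G_C^0$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $G$ is linear;
\item[(b)] the matrix coefficients of the finite-dimensional representations of $G$ are dense in $\mathcal O(G)$;
\item[(c)] $D$ is open in a connected linear algebraic $C$-group whose radical is unipotent.
\end{itemize}
\end{MainThm}

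In particular, commutative affinoid groups are linear, and a solvable one is linear exactly when $D$ is torsion-free. On the other hand, every non-abelian Lie algebra over $\mathbf C_p$ is the Lie algebra of a connected affinoid group which is not linear. The theorem is false in positive characteristic (Remark \ref{charp}), where we do not give a classification.

\smallskip

Section \ref{s-models} gathers what we need about formal models. In Section \ref{s-derived} we check that (c) is necessary and show how it can fail. Sufficiency rests on two results. The first, in Section \ref{s-integration}, is a criterion for a representation of the Lie algebra to integrate to the whole of $G$. The second, in Section \ref{s-characters}, says that characters separate the points of a commutative affinoid group; the required characters come from the Berkovich spectrum of a convolution algebra. We combine the two in Section \ref{s-faithful}. Section \ref{s-norms} deals with condition (b) and with descent of the ground field.

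\smallskip

Analytic spaces are rigid analytic spaces, and \emph{closed} refers to the analytic Zariski topology. We write $k^\circ$ for the valuation ring of $k$, $\wt k$ for its residue field, and $p\geqslant0$ for the characteristic of $\wt k$. We put $\DD=\Sp k\langle t\rangle$ and $\Gm^1=\Sp k\langle t^{\pm1}\rangle$. Except in Remark \ref{charp}, the field $k$ has characteristic zero, so analytic groups are smooth. We often use the \emph{identity principle}: two morphisms from a smooth connected space to a separated space are equal if they agree near one point. Thus a homomorphism from a connected group is determined by its differential.

\emph{In Sections \ref{s-models} to \ref{s-faithful}, the field $k$ is algebraically closed and $G$ is a connected affinoid group with Lie algebra $\g$.} Points are then $k$-points.

\section{Formal models}\label{s-models}

Write $G=\Sp A$, and endow $A$ with the supremum norm. Since $A$ is reduced, we have $|A|=|k|$. The unit ball $A^\circ$ is flat and topologically of finite presentation over $k^\circ$, and $\wt A=A^\circ\otimes\wt k$ is reduced (\cite[6.4.3]{BGR}, \cite[\S1]{BL}). As $\wt A\otimes\wt A$ is reduced too, $A^\circ\widehat\otimes A^\circ$ is the unit ball of $A\widehat\otimes A$. Hence $\mathcal G=\Spf A^\circ$ is a formal group scheme, depending functorially on $G$.

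Its special fibre $\wt G=\Spec\wt A$, the \emph{reduction} of $G$, is a smooth connected affine algebraic group. So $\mathcal G$ is smooth and the map $G\to\wt G(\wt k)$ is surjective. Moreover the norm of $A$ is multiplicative. It is a point $\xi$ of the Berkovich spectrum of $A$, called the \emph{Shilov point} of $G$.

\begin{Lemma}\label{quotient}
Let $N$ be a closed normal subgroup of $G$, and let $\mathcal N$ be its flat closure in $\mathcal G$. There are a connected affinoid group $G/N$, with reduction $\wt G/\mathcal N_{\wt k}$, and a surjective homomorphism $G\to G/N$ with kernel $N$.
\end{Lemma}

\begin{proof}
The formal scheme $\mathcal N$ is a flat normal subgroup of $\mathcal G$, topologically of finite presentation. Fix $\varpi\in k$ with $0<|\varpi|<1$. The ring $k^\circ/\varpi^n$ is a filtered union of Artinian local subrings, and the pair of flat groups obtained by reducing $(\mathcal G,\mathcal N)$ modulo $\varpi^n$ descends to one of them.

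Over an Artinian local ring, the fppf quotient of a flat group scheme of finite type by a closed flat subgroup is a flat scheme of finite type \cite[VI$_{\rm A}$, 3.2]{SGA3}. In our case it is a smooth affine group, because its special fibre is one. We obtain smooth affine groups $\mathcal Q_n$ over $k^\circ/\varpi^n$. They are compatible, since quotients commute with base change, and so they define a smooth affine formal group $\mathcal Q$.

The homomorphism $\mathcal G\to\mathcal Q$ is faithfully flat with kernel $\mathcal N$. Its fibre over a $k^\circ$-point is flat and nonempty, hence has a $k^\circ$-point. We take for $G/N$ the generic fibre of $\mathcal Q$.
\end{proof}

An \emph{affinoid torus} is a group $T$ isomorphic to $(\Gm^1)^r$. Every representation $\rho$ of $T$ is a direct sum of characters $t\mapsto t^\lambda$, with $\lambda\in\mathbf Z^r$. Indeed, the coefficients of the expansion $\rho(t)=\sum e_\lambda t^\lambda$ are orthogonal idempotents with sum $1$.

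\begin{Lemma}\label{tori}
\begin{itemize}
\item[(i)] The group $G$ contains a closed affinoid torus $T$ such that $\wt T\to\wt G$ is an isomorphism onto a maximal torus.
\item[(ii)] A closed connected subgroup of an affinoid torus is an affinoid torus.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By finite presentation, the inclusion of a maximal torus of $\wt G$ lifts to a homomorphism modulo some $\varpi$ with $|\varpi|<1$. Homomorphisms from a torus to a smooth affine group lift along nilpotent thickenings \cite[IX, 3.6]{SGA3}, so it lifts to $\mathcal G$. The lift is a closed immersion because its special fibre is one.

(ii) A finite morphism of affinoids has finite reduction \cite[6.3.5]{BGR}. The reduction of the subgroup is therefore finite over a torus, hence is a torus. The affinoid torus given by (i) then has full dimension.
\end{proof}

We fix $T$ as in (i), and denote its Lie algebra by $\ft$.

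\section{The derived group}\label{s-derived}

The \emph{derived group} $D$ of $G$ is the smallest closed subgroup containing all commutators. It exists because $A$ is Noetherian. It is normal, and it is connected because $G\times G$ is. The quotient $G/D$ is commutative, so the Lie algebra $\fd$ of $D$ contains $[\g,\g]$.

\begin{Lemma}\label{necessary}
Let $\rho:G\to\GL_n^\an$ have finite kernel. There is a connected algebraic subgroup $H$ of $\GL_n$, whose radical is unipotent, such that $\rho$ maps $D$ into $H^\an$ and $\fd$ isomorphically onto $\Lie H$.
\end{Lemma}

\begin{proof}
Identify $\g$ with its image. Let $M$ be its \emph{algebraic hull}, that is, the smallest algebraic subgroup of $\GL_n$ whose Lie algebra contains $\g$. By the identity principle, $\rho(G)\subset M^\an$. The radical of $H=[M,M]$ is unipotent, and $\Lie H=[\g,\g]$ by a theorem of Chevalley \cite[\S7]{Borel}. As $\rho^{-1}(H^\an)$ is closed and contains the commutators, it contains $D$. Hence $\fd\subset\Lie H=[\g,\g]\subset\fd$.
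\end{proof}

A linear group therefore satisfies the following.

\medskip
\noindent\textsc{Condition (L).---} \emph{The group $D$ is open in a connected linear algebraic group whose radical is unipotent.}
\medskip

We shall also need its infinitesimal counterpart.

\medskip
\noindent\textsc{Condition (L$_0$).---} \emph{The Lie algebra $\ft\cap\fd$ is contained in a semisimple subalgebra of $\g$, possibly zero.}
\medskip

\begin{Lemma}\label{LL0}
Suppose that a homomorphism $D\to H^\an$ induces an isomorphism of Lie algebras, where $H$ is a connected linear algebraic group whose radical is unipotent. Then {\rm (L$_0$)} holds.
\end{Lemma}

\begin{proof}
The group $(T\cap D)^0$ is an affinoid torus by Lemma \ref{tori}. Its representations are diagonalizable, so its image lies in an algebraic torus of $H$. This torus lies in a Levi subgroup of $H$, which is semisimple.
\end{proof}

Here are two ways in which (L) fails. They are modelled on the two Lie groups mentioned in the introduction, and they occur in every residue characteristic.

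\begin{Example}
Choose $\varpi\ne0$ such that $\exp(\varpi t)$ converges on $\DD$. Endow $G=\DD^2\times\Gm^1$ with the law
\[
(x,y,t)(x',y',t')=\bigl(x+x',\,y+y',\,tt'\exp(\varpi xy')\bigr).
\]
The commutators form an infinite subset of $\Gm^1$, so $D=\Gm^1$. Condition (L$_0$) fails, and no representation of $G$ has finite kernel. For $p>0$ and $\varpi=p^2$, the formula defines a smooth affine formal group scheme over $\mathbf Z_p$ which is not linear, in contrast with \cite[1.4.5]{BT}.
\end{Example}

\begin{Example}\label{metaplectic}
Let $n\geqslant2$, and choose $\varpi\neq0$ such that $(1+\varpi t)^{1/n}$ converges on $\DD$. Let $P$ be the subgroup of $\SL_2^\an$ formed by the matrices $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $|a|=1$ and $|b|,|c|\leqslant|\varpi|$. The pairs $(g,w)\in P\times\Gm^1$ with $w^n=a$ form an affinoid group $G$ for the law
\[
(g,w)(g',w')=\Bigl(gg',\ ww'\bigl(1+\tfrac{bc'}{aa'}\bigr)^{1/n}\Bigr).
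\]
The coordinates $w,b,c$ show that $G$ is connected. Its Lie algebra is $\mathfrak{sl}_2$, so (L$_0$) holds. But each representation of $G$ has the same differential as an algebraic representation of $\SL_2$. It therefore factors through $P$ and is trivial on $\mu_n$.
\end{Example}

\begin{Remark}\label{charp}
Suppose, for this remark only, that $k$ has characteristic $p>0$. Let $F$ be a one-dimensional commutative formal group law of height two over $\mathbf F_p$. It makes the disc $|t|\leqslant|\varpi|$, where $0<|\varpi|<1$, a smooth connected commutative affinoid group.

Every representation of this group is trivial. Indeed, the Zariski closure of its image is the product of a torus and a commutative unipotent group. A formal homomorphism from $F$ to a torus is zero, because the heights differ. One from $F$ to a commutative unipotent group is killed by a power of $p$. It is then zero, because $[p]_F\neq0$.
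\end{Remark}

\section{Integrating representations}\label{s-integration}

Let $\sigma:\g\to\mathfrak{gl}(E)$ be a finite-dimensional representation. By the Campbell--Hausdorff formula, it is the differential of a representation $\rho_\sigma$ of a small congruence subgroup $G_\sigma$ of $G$. We call $\sigma$ \emph{integrable} if $\rho_\sigma$ extends to a representation of $G$.

Let $(Y,y_0)$ be a pointed smooth connected space, and let $\varphi:Y\to G$ be a morphism with $\varphi(y_0)=1$. A \emph{lift of $\sigma$ along $\varphi$} is a morphism $Y\to\GL(E)^\an$ which equals $\rho_\sigma\circ\varphi$ near $y_0$.

A \emph{unipotent polydisc} is a morphism $\varphi:\DD^m\to G$ with $\varphi(0)=1$, whose reduction takes values in a smooth connected unipotent subgroup of $\wt G$. It need not be a homomorphism. If $p>0$, its pointwise powers satisfy
\begin{equation}\label{powers}
\varphi^q(\DD^m)\subset G_\sigma\quad\text{for every sufficiently large power $q$ of $p$.}
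\end{equation}
Indeed, for some power $q$ of $p$, the map $\varphi^q$ is congruent to $1$ modulo an element $\varpi$ with $|\varpi|<1$. And $\psi\equiv1$ modulo $\varpi$ implies $\psi^p\equiv1$ modulo $(p\varpi,\varpi^2)$.

\begin{Lemma}\label{bigcell}
If $\sigma$ has a lift along the inclusion of $T$ and along every unipotent polydisc, then $\sigma$ is integrable.
\end{Lemma}

\begin{proof}
A general cocharacter of $\wt T$ provides smooth connected unipotent subgroups $U^-,U^+$ of $\wt G$ such that the multiplication map $U^-\times\wt T\times U^+\to\wt G$ is an open immersion \cite[2.1.8]{CGP}. The varieties $U^\pm$ are affine spaces. Since $\mathcal G$ is smooth, their inclusions lift to unipotent polydiscs $\varphi^\pm$. The morphism
\[
\DD^a\times T\times\DD^b\longrightarrow G,\qquad (x,t,y)\longmapsto\varphi^-(x)\,t\,\varphi^+(y),
\]
is then an isomorphism onto the preimage $\Omega$ of an open neighbourhood of $1$ in $\wt G$. The product of the three lifts is a morphism $F:\Omega\to\GL(E)^\an$ which equals $\rho_\sigma$ near $1$.

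Consider the space of triples $(g,y,y')\in G\times\Omega^2$ with $g\in\Omega y\cap\Omega y'$. It is the preimage of a nonempty open subset of the irreducible variety $\wt G^3$, so it is connected. The identity
\[
F(gy^{-1})F(y)=F(gy'^{-1})F(y')
\]
holds near $(1,1,1)$, hence on the whole space. The morphisms $g\mapsto F(gy^{-1})F(y)$ therefore glue over the covering of $G$ by the formal open subsets $\Omega y$, for $y\in\Omega$. The resulting morphism is multiplicative near $1$, hence everywhere.
\end{proof}

\begin{Prop}\label{extension}
Suppose that $\sigma|_{\ft}$ is semisimple, and that $\sigma$ has a filtration by subrepresentations whose successive quotients are integrable. Then $\sigma$ is integrable.
\end{Prop}

\begin{proof}
The weights of $\ft$ are differentials of characters of $T$, so $\sigma$ has a lift along $T$. Let $\varphi$ be a unipotent polydisc. By Lemma \ref{bigcell} and induction, it suffices to lift
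$\sigma=\left(\begin{smallmatrix}\sigma'&c\\0&\sigma''\end{smallmatrix}\right)$
along $\varphi$, given lifts $F'$ and $F''$ of $\sigma'$ and $\sigma''$. Near $0$, write
\[
\rho_\sigma\circ\varphi=\begin{pmatrix}F'&fF''\\0&F''\end{pmatrix}.
\]
We must extend the germ $f$ to $\DD^m$. Let $\omega=\varphi^{-1}d\varphi$ be the pullback of the Maurer--Cartan form. Then
\[
df=F'\,c(\omega)\,F''^{-1},
\]
and the right-hand side is a closed analytic form on all of $\DD^m$. If $p=0$, termwise integration preserves convergence on $\DD^m$, and we are done.

If $p>0$, choose $q$ as in \eqref{powers}. The germ $(\rho_\sigma\circ\varphi)^q=\rho_\sigma\circ\varphi^q$ extends to $\DD^m$. Its upper right block is
\[
\Lambda(f)=\sum_{i=0}^{q-1}F'^{\,i}\,f\,F''^{\,q-i}.
\]
The linear operator $\Lambda$ has analytic coefficients on $\DD^m$, and it is multiplication by $q\ne0$ at the origin. By Cramer's rule, $f$ extends to a meromorphic function on $\DD^m$. In characteristic zero, a pole of $f$ along a prime divisor would be a pole of $df$. So $f$ has no pole, and it is analytic because $\DD^m$ is normal.
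\end{proof}

\begin{Cor}\label{additive}
Every linear form $\ell$ on $\g$ which vanishes on $\ft+[\g,\g]$ is the differential of a homomorphism $G\to\Ga^\an$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{extension} to $\left(\begin{smallmatrix}0&\ell\\0&0\end{smallmatrix}\right)$.
\end{proof}

\section{Characters}\label{s-characters}

The aim of this section is to settle the commutative case.

\begin{Thm}\label{commutative}
If $G$ is commutative, then the characters $G\to\Gm^1$ separate the points of $G$. In particular, $G$ is linear.
\end{Thm}

The second assertion follows from the first: since $A$ is Noetherian, finitely many characters already have trivial common kernel.

We first assume that $G$ is commutative and that $\wt G$ is unipotent. Corollary \ref{additive} then gives a homomorphism $L:G\to(\Ga^\an)^n$ inducing an isomorphism of Lie algebras. It is \'etale, with finite kernel. The difficulty is to separate the points of this kernel, and for this we enlarge $G$ slightly.

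\begin{Lemma}\label{enlarge}
There is an isomorphism of analytic spaces $G\simeq\DD^n$, sending $1$ to $0$, such that:
\begin{itemize}
\item[(i)] $L$ is a polynomial map;
\item[(ii)] the group law extends to a commutative monoid law on a closed polydisc $G'$ all of whose radii are $>1$.
\end{itemize}
\end{Lemma}

\begin{proof}
A composition series of $\wt G$ provides coordinates, centred at the identity, in which its law is
\[
\wt m_i(x,y)=x_i+y_i+q_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1}).
\]
Any lifts of these coordinates to $A^\circ$ identify $G$ with $\DD^n$. We choose lifts $x=(x_i)$ vanishing at the identity.

The Jacobian matrix of $L$ is invertible over $A$. Let $P$ be a polynomial map close to $L$, with $P(0)=0$. Newton's method in $A$ gives $\alpha\in A^n$, close to $x$, with $P(\alpha)=L$ and $\alpha(0)=0$. Taking $\alpha$ as the new coordinate system gives (i), and does not change the reduction.

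The group law $m$ is now a solution of the polynomial system $L(m)=L(x)+L(y)$, and the Jacobian matrix $L'(m)$ is invertible on $\DD^{2n}$. Choose a polynomial map $m_0$ so close to $m$ that Newton's method, started at $m_0$, converges to $m$ with total correction of norm $<1$. This is guaranteed by strict inequalities between the norms of finitely many polynomials, formed from $L$, $m_0$ and a polynomial approximation of $L'(m)^{-1}$.

Choose positive integers $w_i$ such that $\wt m_i$ has weighted degree at most $w_i$ when $x_j$ and $y_j$ have weight $w_j$. For $r>1$ in $|k^\times|$, let $G'$ be the polydisc with radii $r^{w_i}$. The norm of a polynomial on $G'\times G'$ tends to its norm on $\DD^{2n}$ as $r\to1$. So, for $r$ close to $1$, Newton's method converges on $G'\times G'$. It extends $m$, with $|m-m_0|<1$.

The $i$-th component of $m_0$ is the sum of an integral polynomial of weighted degree at most $w_i$ and of a polynomial of Gauss norm $<1$. Hence $|m_i|\leqslant r^{w_i}$ on $G'\times G'$ for $r$ close to $1$. Thus $m$ maps $G'\times G'$ to $G'$. The monoid axioms and commutativity follow from the identity principle.
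\end{proof}

We shall use the following form of Robinson's theorem \cite{Robinson}. Consider a finite system of polynomial equations and of inequalities, strict or not, between absolute values of polynomials, over an algebraically closed field with a nontrivial valuation. If it has a solution in a valued extension, then it has one in the field itself.

\begin{proof}[Proof of Theorem \ref{commutative} when $\wt G$ is unipotent]
Let $z\ne1$ be a point of $G$. If $L(z)\neq0$, then $\exp(\ell\circ L)$ separates $z$ from $1$ for a suitable small linear form $\ell$. So suppose that $L(z)=0$. Then $z$ has finite order $N$. Neither $\wt G(\wt k)$ nor the kernel of reduction has an element of prime order different from $p$. Hence $p>0$.

\smallskip
\emph{Step 1: a character over an extension of $k$.} Let $G'$ be as in Lemma \ref{enlarge}. The dual $\mathcal D$ of the Banach space $\mathcal O(G')$ is a commutative Banach algebra for convolution. The Dirac distribution $\delta_z$ satisfies $\delta_z^N=1$ and $\delta_z\ne1$. Therefore
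\[
e=1-\frac1N\sum_{j=0}^{N-1}\delta_z^j
\]
is a nonzero idempotent. The Berkovich spectrum of a nonzero Banach ring is nonempty \cite[1.2.1]{Ber}. Applying this to $e\mathcal D$, we find a complete extension $K$ of $k$ and a bounded homomorphism $\kappa:\mathcal D\to K$ with $\kappa(e)=1$. In particular $\kappa(\delta_z)\ne1$.

Let $\partial_I\in\mathcal D$ send a function to its coefficient of $x^I$. All radii of $G'$ are $>1$, so $\partial_I\to0$ as $|I|\to\infty$. For $g\in G$, we thus have $\delta_g=\sum g^I\partial_I$, with convergence in norm. The series $\chi=\sum\kappa(\partial_I)x^I$ belongs to $K\langle x\rangle$ and satisfies $\chi(g)=\kappa(\delta_g)$. It is multiplicative on $k$-points. As $\wt k$ is infinite, an element of $K\langle x,y\rangle$ vanishing at all $k$-points is zero. So $\chi$ is a character of $G_K$, with $\chi(z)\ne1$.

\smallskip
\emph{Step 2: a character over $k$.} Let $\ell$ be the linear form on $K^n$ such that $\ell\circ L$ and $\chi$ have the same differential. Choose a power $q$ of $p$ with $|q\,\ell\circ L|\leqslant|p|^2$. Comparing differentials gives $\chi^q=\exp(q\,\ell\circ L)$.

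Choose $\varepsilon'\in|k^\times|$ with $\varepsilon'<|\chi(z)-1|\leqslant 1$. Then choose $\varepsilon\in|k^\times|$ so small that $(1+s)^{1/q}$ converges for $|s|\leqslant\varepsilon$, with values within $\varepsilon'$ of $1$. Let $Q$ be a Taylor polynomial of $\exp$ with error at most $\varepsilon$ on the disc of radius $|p|^2$. A sufficiently long truncation $f$ of $\chi$ satisfies
\[
f(0)=1,\qquad |q\,\ell\circ L|\leqslant|p|^2,\qquad |f^q-Q(q\,\ell\circ L)|\leqslant\varepsilon,\qquad |f(z)-1|>\varepsilon'.
\]
Since $L$ is polynomial, this is a finite system in the coefficients of $f$ and $\ell$, of the kind covered by Robinson's theorem. Let $(f,\ell)$ now denote a solution over $k$.

The function $\psi=\exp(q\,\ell\circ L)$ is a character of $G$. The function $f$ is a unit of $A^\circ$, and $|\psi f^{-q}-1|\leqslant\varepsilon$. Hence $\psi=(fh)^q$, with $h(0)=1$ and $|h-1|\leqslant\varepsilon'$. The multiplicative coboundary of $fh$ is a morphism from the connected space $G\times G$ to $\mu_q$, equal to $1$ at the origin. So $fh$ is a character. Finally $(fh)(z)\neq1$, because $|f(z)-1|>\varepsilon'$.
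\end{proof}

\begin{proof}[Proof of Theorem \ref{commutative} in general]
The reduction of $G/T$ is unipotent, so characters separate $1$ from the points outside $T$. It remains to extend a given character $\lambda$ of $T$ to $G$.

Write $\wt G=\wt T\times U$, with $U$ unipotent. Extend $d\lambda$ to a $k^\circ$-linear form $\ell$ on $\Lie\mathcal G$ whose reduction vanishes on $\Lie U$. We view $\ell$ as a one-dimensional representation of $\g$.

Suppose that $p=0$. The pullback of the invariant differential form defined by $\ell$ along a unipotent polydisc has norm $<1$. So does its primitive vanishing at $0$, and the exponential of this primitive is a lift of $\ell$. By Lemma \ref{bigcell}, $\ell$ integrates to a character extending $\lambda$.

Suppose that $p>0$. The argument proving \eqref{powers} gives a single $q$ which works for $\ell$ and for the two polydiscs $\varphi^\pm$ used in Lemma \ref{bigcell}. Then $\rho_\ell\circ(\varphi^\pm)^q$ is a lift of $q\ell$ along $\varphi^\pm$. The proof of that lemma gives a character $\psi$ of $G$ extending $\lambda^q$. Let $G_1$ be the identity component of
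\[
\{(g,w)\in G\times\Gm^1\ ;\ w^q=\psi(g)\}.
\]
It is a Galois covering of $G$, whose group $\mu$ is a subgroup of $\mu_q$. The map $t\mapsto(t,\lambda(t))$ embeds $T$ in $G_1$. Since $\wt G_1\to\wt G$ is finite, $G_1/T$ has unipotent reduction.

The group $\mu$ injects into $G_1/T$, whose characters separate points. Their restrictions therefore give all characters of $\mu$. Choose a character $\chi$ of $G_1/T$ which agrees with $w$ on $\mu$. Then $w\chi^{-1}$ descends to a character of $G$ extending $\lambda$.
\end{proof}

\section{Faithful representations}\label{s-faithful}

We return to an arbitrary connected affinoid group $G$, and begin with linearity up to a finite kernel.

\begin{Prop}\label{finitekernel}
The group $G$ has a representation with finite kernel if and only if {\rm (L$_0$)} holds. In this case, it has one whose kernel is a finite subgroup of $D$.
\end{Prop}

\begin{proof}
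Necessity follows from Lemmas \ref{necessary} and \ref{LL0}. Assume (L$_0$). By Theorem \ref{commutative}, $G/D$ has a faithful representation. It is thus enough to find an integrable representation of $\g$ which is injective on $\fd$.

By Ado's theorem, $\g$ has a faithful representation in which its largest nilpotent ideal acts by nilpotent operators \cite[I, \S7]{Bourbaki}. Let $M$ be the algebraic hull of $\g$ in this representation. It normalizes $\g$, and the centralizer of $\g$ in $M$ is the centre of $M$. Write this centre as $Z_s\times Z_u$, with $Z_s$ diagonalizable and $Z_u$ unipotent, and put $M'=M/Z_s$.

An element of $\g\cap\Lie Z_s$ is both nilpotent and semisimple. So the natural map $\iota:\g\to\Lie M'$ is injective. The action on $\g$ identifies $M'/Z_u$ with an algebraic subgroup of $\GL(\g)$. The Lie algebra of this subgroup contains $\ad\g$, so the subgroup contains $\Ad G$.

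For $X\in\ft$, let $\nu(X)$ be the nilpotent part of $\iota(X)$. It depends linearly on $X$. It belongs to $\Lie Z_u$, because $\ad X$ is semisimple. If $X\in\ft\cap\fd$, then $\iota(X)$ lies in a semisimple subalgebra, by (L$_0$). This subalgebra contains the Jordan components of its elements and has trivial centre, so $\nu(X)=0$.

We may therefore extend $\nu$ to a linear map $\g\to\Lie Z_u$ vanishing on $\fd$. Since $\nu$ has central values and kills $[\g,\g]$, the map $\iota'=\iota-\nu$ is a homomorphism of Lie algebras. It is injective on $\fd$, and $\iota'(\ft)$ consists of semisimple elements.

Let $\tau$ be a faithful algebraic representation of $M'$, and put $\sigma=d\tau\circ\iota'$. The composition factors of $\tau$ are representations of $M'/Z_u$. Composing them with $\Ad:G\to(M'/Z_u)^\an$, we see that the corresponding subquotients of $\sigma$ are integrable. By Proposition \ref{extension}, so is $\sigma$.
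\end{proof}

Example \ref{metaplectic} shows that the finite kernel cannot always be removed. Condition (L) is what removes it.

\begin{Thm}\label{criterion}
The group $G$ is linear if and only if it satisfies {\rm (L)}.
\end{Thm}

\begin{proof}
Necessity is Lemma \ref{necessary}. Conversely, let $D$ be open in $H$ as in (L), and let $\overline H$ be the quotient of $H$ by its radical. By Lemma \ref{LL0} and Proposition \ref{finitekernel}, $G$ has a representation $\rho$ with finite kernel.

Let $\fs$ be the quotient of $\g$ by its radical, and let $S$ be the simply connected semisimple group with Lie algebra $\fs$. Since $\fd$ is an ideal containing $[\g,\g]$, its largest semisimple quotient is also $\fs$. This gives an isogeny $S\to\overline H$.

The adjoint action on $\fs$ defines a homomorphism from $G$ to the adjoint group $S_{\rm ad}^\an$. Let $G_1$ be the identity component of $G\times_{S_{\rm ad}^\an}S^\an$, with projections
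\[
\pi:G_1\to G\qquad\text{and}\qquad\theta:G_1\to S^\an .
\]
The map $\pi$ is a finite Galois covering with central kernel, so $G_1$ is affinoid. Let $D_1$ be its derived group; then $\pi(D_1)\subset D$. The two composite homomorphisms
\[
D_1\xrightarrow{\ \pi\ }D\longrightarrow\overline H^\an
\qquad\text{and}\qquad
D_1\xrightarrow{\ \theta\ }S^\an\longrightarrow\overline H^\an
\]
have the same differential, so they are equal.

Form the direct sum of three representations of $G_1$: the representation $\rho\circ\pi$, a faithful representation of $S$ composed with $\theta$, and a faithful representation of $G_1/D_1$ given by Theorem \ref{commutative}. Let $z$ lie in its kernel. Then $z\in D_1$ and $\theta(z)=1$, so $\pi(z)$ lies in the radical of $H$. Moreover $\pi(z)\in\ker\rho$ has finite order. A unipotent group in characteristic zero is torsion-free, so $\pi(z)=1$. Hence $z=1$, and $G_1$ is linear.

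Let $M$ be the Zariski closure of $G_1$ in this faithful representation. The finite group $\ker\pi$ is central in $M$. The homomorphism $G_1\to(M/\ker\pi)^\an$ descends along $\pi$ to a homomorphism with trivial kernel from $G$ to a linear algebraic group.
\end{proof}

\begin{Cor}
\begin{itemize}
\item[(i)] If $\g$ is solvable, then $G$ is linear if and only if $D$ is torsion-free.
\item[(ii)] If $\g$ is semisimple, then $G$ is linear if and only if it is open in a semisimple algebraic group.
\item[(iii)] If $p>0$, then a Lie algebra $\g$ is abelian if and only if all connected affinoid groups with Lie algebra $\g$ are linear.
\end{itemize}
\end{Cor}

\begin{proof}
(i) If (L) holds, then $H$ is unipotent, so $D$ is torsion-free. Conversely, if $D$ is torsion-free, the affinoid torus $(T\cap D)^0$ is trivial. Then (L$_0$) holds, and Proposition \ref{finitekernel} gives a faithful representation.

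(ii) In this case $D=G$.

(iii) One implication is Theorem \ref{commutative}. Suppose that $\g$ is not abelian, and define $\fs$ and $S$ as above. Choose a small lattice $\mathfrak L\subset\g$, viewed as a polydisc, with two properties. First, the Campbell--Hausdorff law $X*Y$ converges on $\mathfrak L$ and is congruent to $X+Y$ modulo $p^3$. Second, the projection $\g\to\fs$ integrates to a homomorphism $(\mathfrak L,*)\to S^\an$.

Choose a linear form $\ell:\mathfrak L\to k^\circ$ which is surjective on $\mathfrak L'=\mathfrak L\cap[\g,\g]$. Let $G$ be the identity component of the group of pairs $(X,w)$ with $w^{p^2}=\exp(p^2\ell(X))$, endowed with the law
\[
(X,w)(Y,w')=\bigl(X*Y,\ ww'\exp\ell(X*Y-X-Y)\bigr).
\]
Its derived group $D$ is the identity component of the preimage of $\mathfrak L'$. As $\exp\ell$ does not converge on $\mathfrak L'$, the covering $D\to\mathfrak L'$ is nontrivial. Let $\zeta\ne1$ lie in its kernel.

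Suppose that $D$ is open in $H$ as in (L). Comparing differentials, we see that $D\to\overline H^\an$ factors through $\mathfrak L'\to S^\an$. So $\zeta$ is a nontrivial unipotent element of finite order, which is impossible.
\end{proof}

\section{Matrix coefficients and the ground field}\label{s-norms}

We now express linearity in terms of the norm of $A$. R\'emy, Thuillier and Werner recover the stabilizer of a point of a building as the holomorphic envelope of its Shilov point (\cite[Proposition 2.4]{RTW1}, \cite{RTW2}). Their description holds for every connected linear affinoid group.

\begin{Prop}\label{density}
Assume that $k$ is algebraically closed and $G$ is connected. Let $\rho:G\to\GL_n^\an$ be faithful. Then the image $B$ of the coordinate ring $k[\GL_n]$ is dense in $A$. Thus $A$ is the separated completion of $k[\GL_n]$ for the seminorm $\rho(\xi)$.
\end{Prop}

\begin{proof}
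The map $\rho$ factors through an affinoid domain $X$ of $\GL_n^\an$, defined by bounds on the entries of a matrix and of its inverse. The ring $k[\GL_n]$ is dense in $\mathcal O(X)$.

As $\rho$ and its differential are injective, $\rho$ is a locally closed immersion. By the Gerritzen--Grauert theorem \cite[7.3.5]{BGR}, $X$ has a finite covering by rational domains $X_i$ such that each map $\mathcal O(X_i)\to\mathcal O(\rho^{-1}X_i)$ has dense image. One of the corresponding Berkovich domains $\rho^{-1}X_i$ contains $\xi$. The fraction field of $B$ is therefore dense in the completed residue field of $\xi$. Passing to residue fields, we find that the reduction $\wt B\subset\wt A$ of $B\cap A^\circ$ has the same fraction field as $\wt A$.

The algebra $B$ is stable under inversion and under left and right translations, which are isometries of $A$. So $\wt B$ has the same stability properties for $\wt G$, and it is a Hopf subalgebra of $\wt A$. A commutative Hopf algebra over a field is faithfully flat over every Hopf subalgebra \cite[14.1]{Waterhouse}. Since the fraction fields agree, $\wt B=\wt A$.

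Each member of a finite set of topological generators of $A^\circ$ is thus within some $\varepsilon<1$ of $B\cap A^\circ$. The same is then true of every element of $A^\circ$. Rescaling and iterating shows that $B$ is dense.
\end{proof}

From now on $k$ is any field as in the Main Theorem. We write $\overline k$ for its algebraic closure in $C$.

\begin{Prop}\label{descent}
A $k$-affinoid group $G$ is linear if and only if $G_C^0$ is linear.
\end{Prop}

\begin{proof}
Only sufficiency needs proof. We may replace $k$ by a finite extension, since restriction of scalars preserves faithfulness. We may then assume that every component of $G$ has a rational point. By inducing representations from $G^0$, we may assume that $G$ is connected.

After another finite extension, $\Spf A^\circ$ has geometrically reduced special fibre, by the reduced fibre theorem \cite{BLR}. We may also assume that this fibre has a split maximal torus. The proof of Lemma \ref{tori}(i) then shows that the torus $T$ of $G_C$ can be chosen over $k$.

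Let $\rho$ be a faithful representation of $G_C$, with differential $\sigma$. Choose a basis of eigenvectors for $\ft$ adapted to a composition series of $\sigma$. The radical of $\g_C$ acts by scalars on each factor $\sigma_i$. Hence $\sigma_i=\tau_i+\ell_i\cdot{\rm id}$, where $\ell_i$ is the normalized trace of $\sigma_i$ and $\tau_i$ is a representation of the largest semisimple quotient of $\g_C$. Each $\tau_i$ is conjugate to a representation defined over $\overline k$.

Let $R\subset C$ be the $\overline k$-algebra generated by the entries of $\sigma$ on a $k$-basis of $\g$, and by those of the conjugating matrices and their inverses. The field $\overline k$ is dense in $C$. By Robinson's theorem, there are $\overline k$-homomorphisms $R\to\overline k$ which move the generators as little as we please. Applying one to $\sigma$ gives a representation $\sigma'$ defined over $\overline k$, which is still injective. It coincides with $\sigma$ on $\ft$, since the weights of $\ft$ are integral.

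The factors of $\sigma'$ are isomorphic over $C$ to $\sigma_i+\eta_i\cdot{\rm id}$, where the linear forms $\eta_i$ are arbitrarily small and vanish on $\ft+[\g,\g]$. By Corollary \ref{additive}, $\eta_i$ is the differential of a homomorphism $a_i:G_C\to\Ga^\an$. This homomorphism depends linearly on $\eta_i$, so we may assume that $\exp a_i$ converges. The factors of $\sigma'$ then integrate to the factors of $\rho$ twisted by the characters $\exp a_i$. By Proposition \ref{extension}, $\sigma'$ integrates to a representation $\rho'$ of $G_C$.

The kernel of $\rho'$ is finite, so every $a_i$ vanishes on it. An element $z$ of this kernel therefore acts trivially on all factors of $\rho$. Then $\rho(z)$ is unipotent and of finite order, so $z=1$.

Finally, $\sigma'$ is defined over a finite extension $k'$ of $k$. As $\rho'$ is determined by $\sigma'$, its matrix entries are fixed by ${\rm Gal}(\overline k/k')$. The Banach space $A$ has a Schauder basis, and the fixed field of this group in $C$ is $k'$ by the Ax--Sen--Tate theorem \cite{Ax}. So $\rho'$ is defined over $k'$.
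\end{proof}

\begin{proof}[Proof of the Main Theorem]
The equivalence of (a) and (c) follows from Theorem \ref{criterion} and Proposition \ref{descent}.

Assume (b). Then matrix coefficients separate the $C$-points of $G$. Since $A$ is Noetherian, some finite direct sum of representations is faithful, which gives (a).

Assume (a), and let $B\subset A$ be the algebra of all matrix coefficients. The algebra $B\otimes_kC$ is stable under translations. It contains the idempotents of $\mathcal O(G_C)$, which are coefficients of the regular representation of the finite \'etale group $G/G^0$. By Proposition \ref{density}, its restriction to $G_C^0$ is dense. Hence $B\otimes_kC$ is dense in $A\widehat\otimes_kC$, that is, $(A/\overline B)\widehat\otimes_kC=0$. A Banach space of countable type embeds in its completed scalar extensions, so $\overline B=A$.
\end{proof}

\begin{thebibliography}{RTW22}

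\bibitem[Ax70]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra 15 (1970).

\bibitem[Ber90]{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[Bir36]{Birkhoff} G.~Birkhoff, \emph{Lie groups simply isomorphic with no linear group}, Bull. Amer. Math. Soc. 42 (1936).

\bibitem[BL93]{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid spaces}, Math. Ann. 295 (1993).

\bibitem[BLR95]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995).

\bibitem[Bor91]{Borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[Bou]{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitre I, Hermann.

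\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge Univ. Press, 2015.

\bibitem[Con14]{Conrad} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panoramas et Synth\`eses 42--43, Soc. Math. France, 2014.

\bibitem[Far19]{Fargues} L.~Fargues, \emph{Groupes analytiques rigides $p$-divisibles}, Math. Ann. 374 (2019).

\bibitem[Gil22]{Gille} P.~Gille, \emph{When is a reductive group scheme linear?}, Michigan Math. J. 72 (2022).

\bibitem[Got50]{Goto} M.~Goto, \emph{Faithful representations of Lie groups II}, Nagoya Math. J. 1 (1950).

\bibitem[Hoc65]{Hochschild} G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Rob56]{Robinson} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

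\bibitem[RTW10]{RTW1} B.~R\'emy, A.~Thuillier and A.~Werner, \emph{Bruhat--Tits theory from Berkovich's point of view I}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[RTW21]{RTW2} B.~R\'emy, A.~Thuillier and A.~Werner, \emph{An intrinsic characterization of Bruhat--Tits buildings inside analytic groups}, arXiv:2109.05939.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[ST01]{ST} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. 6 (2001).

\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a conference on local fields, Springer, 1967.

\bibitem[Wat79]{Waterhouse} W.~Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

\end{thebibliography}

\end{document}
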